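\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\spp}{\mathsf p}

\begin{document}

\begin{center}
{\large\bf Orthogonal polynomials generated by $F(xU(t)-R(t))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$, $U$ and $R$ be arbitrary formal power series. We determine all non-symmetric orthogonal polynomial sets generated by $F(xU(t)-R(t))$, and all symmetric ones whose recursion coefficients are rational in the degree. There are six families of generating functions. In three of them $F$ is an exponential or a power. In the other three it is the logarithm of a M\"obius map, an error function, or a rational function with a double pole.
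\end{abstract}

\section{Introduction and main result}

The classification of orthogonal polynomials by the shape of a generating function goes back to Meixner \cite{Mei}; see \cite{AlS} for a survey. Anshelevich \cite{Ans} proposed the shape $F(xU(t)-R(t))$, which includes both the Meixner and the free Meixner classes, and Mesk and Zahaf \cite{MZ} restated its classification as an open question. The known answers fix either $U$ or $F$. The case $U=t$ was settled in \cite{Ans} for quadratic $R$ and in \cite{MZ} for all $R$; longer recursions are studied in \cite{MZ2}. For general $U$, the answer is known when $F$ is $e^z$ \cite{Mei}, a power of $1-z$ \cite{AV,Dem,KKN}, or $\log(1-z)$ \cite{Ans}. No other function $F$ appears in these classifications.

Here all three series are unknown. Let $F(z)=\sum\alpha_nz^n$ with $\alpha_n\ne0$ for $n\ge1$, let $U=t+O(t^2)$ and $R(0)=0$, all with complex coefficients. Define monic polynomials by
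\begin{equation}\label{gf}
G=F(z)=\sum_{n\ge0}\alpha_nP_n(x)t^n,\qquad z=xU(t)-R(t),\qquad P_0=1.
\end{equation}
The set $\{P_n\}$ is \emph{orthogonal} if
\begin{equation}\label{rec}
xP_n=P_{n+1}+\beta_nP_n+\omega_nP_{n-1}\quad(n\ge0),\qquad P_{-1}=0,\qquad \omega_n\ne0\quad(n\ge1),
\end{equation}
and it is \emph{symmetric} if $\beta_n$ is constant. We call a sequence \emph{rational} if it agrees with a rational function of $n$ for large $n$. We call $F$ \emph{hypergeometric} if $\alpha_{n+1}/\alpha_n$ is rational. Two generating functions are \emph{equivalent} if they differ by an affine change of $x$, a rescaling of $t$, and a change $F(z)\mapsto C_1F(C_2z)+C_3$.

\begin{theorem}\label{thm}
Consider the following generating functions.
\begin{itemize}
\item[(i)] $F=e^z$, with $U'=1/(1+at+bt^2)$ and $R'=ctU'$ (the Meixner class).
\item[(ii)] $F=(1-z)^{-1}$, with $G=(1+at+bt^2)/(1-xt+t^2)$ (the free Meixner class).
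\item[(iii)] $F=(1-z)^{-\lambda}$, with $G=B(t)(1-xt+t^2)^{-\lambda}$ and $B=1$, $1+t$ or $1-t^2$ (Jacobi polynomials).
\item[(iv)] $F=\log\dfrac{1-bz}{1-az}$, with $z=\dfrac{xt-(a+b)t^2}{1-abt^2}$ (Chebyshev polynomials of the first kind).
\item[(v)] $F=\displaystyle\int_0^ze^{as-bs^2/2}\,ds$, with $z=\dfrac{xt-a/b}{\sqrt{1-bt^2}}+\dfrac ab$ (Hermite polynomials).
\item[(vi)] $F=\dfrac1{(1-z)^2}+\dfrac{h-1}{1-z}$, with $1-z=\dfrac{1-xt+t^2}{1+kt^2}$ and $k=\dfrac{1-h}{3+h}$. Here $\beta_n=0$ and
\[
\omega_1=\frac{2(h+1)^2}{(h+2)(h+3)},\qquad \omega_n=\frac{(n+h-1)(n+h+2)}{(n+h)(n+h+1)}\quad(n\ge2).
\]
\end{itemize}
a) Each of them generates an orthogonal set, for all parameters such that no $\alpha_n$ and no $\omega_n$ $(n\geq1)$ vanishes.

\noindent b) Let the set \eqref{gf} be orthogonal. Suppose that it is not symmetric, or that $\omega_n$ is rational. Then $G$ is equivalent to one of (i)--(vi).
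\end{theorem}

In the non-symmetric case nothing is assumed about $F$, $U$ or $R$. The conclusion is then that $F$ must be an exponential or a power, since (iv)--(vi) are symmetric. In the symmetric case the hypothesis holds for every hypergeometric $F$, but (iv) and (v) show that it allows more. Symmetric sets with non-rational $\omega_n$ are not covered by the theorem.

Families (i)--(iii) are known. Identity (iv) is a difference of two classical generating functions, and (v) is Mehler's formula integrated once. We have not found (vi) in the literature. Its polynomials are associated ultraspherical polynomials of parameter $2$ with a modified $\omega_1$, and they have a positive orthogonality measure for $h>-1$.

Section 2 prepares the tools, Section 3 proves Theorem \ref{thm}, and Section 4 states what remains open. As in \cite{MZ}, we often treat $n$ as a complex variable and examine poles.

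\section{Preliminary results}

Let the set \eqref{gf} be orthogonal. For $U=t$, the main theorem of \cite{MZ} says that $G$ is equivalent to (i) with $a=b=0$, to (iii) with $B=1$, or to (iv) with $b=0$. So \emph{we assume $U\neq t$}. Translate $x$ so that $R=O(t^2)$, and write
\[
U=t+u_1t^2+u_2t^3+\cdots,\qquad \kappa=1/U,\qquad K=t/U,\qquad \rho=R/U=\rho_1t+\rho_2t^2+\cdots.
\]
Let $\theta=t\partial_t$, let $\dot f=\theta f$, and let $\V$ be the span of $t^{-1},1,t$ over $\C$. Put $p_n=\alpha_nP_n$, $b_n=\alpha_{n-1}/\alpha_n$, $\delta_n=\omega_n/b_n$ and $P_n=\sum_kc_k(n)x^{n-k}$. Then
\begin{gather}
p_n=\sum_{m\le n}\alpha_mx^m\,[t^{n-m}]\big((U/t)(1-\rho/x)\big)^m,\label{pn}\\
c_k(n)-c_k(n+1)=\beta_nc_{k-1}(n)+\omega_nc_{k-2}(n-1),\label{ck}\\
xp_n=b_{n+1}p_{n+1}+\beta_np_n+\delta_np_{n-1}\qquad(n\ge2).\label{prec}
\end{gather}
By \eqref{ck} with $k=1,2$, both $\beta_n$ and $\omega_n$ are polynomials in $n,b_{n-1},b_n,b_{n+1}$. Since $\omega_1=\rho_1b_2$, we have $\rho_1\ne0$. Since $c_1(n)=u_1(n-1)b_n$, the set is symmetric exactly when $u_1=0$.

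\begin{proposition}\label{tail}
a) There is no $x_0$ with $p_n(x_0)=0$ for all large $n$. Polynomials of bounded degree that satisfy \eqref{prec} for large $n$ vanish for large $n$.

\noindent b) Let a monic set $\{P_n^0\}$ satisfy a three-term recursion, possibly with vanishing coefficients. If $P^0_n=P_n$ for large $n$, then this holds for all $n$.
\end{proposition}

\begin{proof}
For a), run \eqref{rec} down to $P_0=1$, and compare degrees in \eqref{prec}. For b), if the two sets agree in degrees $n+1$ and $n$, then $\omega_nP_{n-1}=\omega^0_nP^0_{n-1}$.
\end{proof}

\begin{corollary}\label{poly}
Let $F=F_0+F_1$, where $F_1$ is a polynomial. If $F_0(xU-R)$ generates a monic set satisfying a three-term recursion, and $F_1(xU-R)$ is a polynomial in $t$, then $F_1$ is constant.
\end{corollary}

\begin{proof}
By Proposition \ref{tail}, $F$ and $F_0$ generate the same set. So $F_1(xU-R)$ has degree $m=\deg F_1$ in $t$. Its coefficient of $x^m$ gives $U^m=t^m$, hence $m=0$.
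\end{proof}

If $F$ is hypergeometric, then $b_n,\beta_n,\delta_n$ are rational. Multiply \eqref{prec} by a polynomial $d(n)=\sum d_in^i\neq0$ that clears the denominators and kills the finitely many exceptional indices. This gives
\begin{equation}\label{ode}
\mathcal PG=0,\qquad \mathcal P=\sum_{i=0}^r\big(v_i(t)-d_ix\big)\theta^i,\qquad v_i\in\V,\qquad(v_r,d_r)\ne(0,0).
\end{equation}
In the variables $(t,z)$ we have $x=\rho+z\kappa$ and $\theta=t\partial_t+\dot z\partial_z$, where $\dot z=-(\dot\rho+z\dot\kappa)/\kappa$. So \eqref{ode} reads
\begin{equation}\label{odez}
\sum_{i=0}^rC_i(t,z)F^{(i)}(z)=0,\qquad C_i\in\C((t))[z],\qquad C_r=\big(v_r-d_r(\rho+z\kappa)\big)\dot z^r.
\end{equation}
Each power of $t$ in \eqref{odez} gives a linear differential equation for $F$ with polynomial coefficients.

\begin{proposition}\label{shape}
Let $F$ be hypergeometric. After a rescaling, either $F=\pi(z)e^z+F_1(z)$ with polynomials $\pi\ne0$ and $F_1$, or $F$ is a finite sum
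\begin{equation}\label{sum}
F=\sum_\mu a_\mu(1-z)^{-\mu}+\sum_{m\ge0}a'_m(1-z)^m\log(1-z),
\end{equation}
in which the exponents $\mu\notin\Z_{\le0}$ differ by integers.
\end{proposition}

\begin{proof}
For large $n$ we have $n!\,\alpha_n=\gamma(n)$, where $\gamma$ is an exponential times a quotient of products of shifted gamma functions. The coefficient of $x^i/i!$ in $p_n$ is
\[
\sum_{2j\le n-i}\gamma(i+j)\,[t^{n-i}](U/t)^i(-R)^j/j!.
\]
Fix $j\ge1$, put $n=i+2j-1$, and compare the coefficients of $x^i$ in \eqref{prec}. We get
\[
b_{n+1}\frac{(-\rho_1)^j}{j!}\,\gamma(i+j)=\sum_{l=-1}^{j-1}D_l\,\gamma(i+l),
\]
where the $D_l$ are polynomials in $i,b_{n+1},\beta_n,\delta_n$. After division by $\gamma(i)$ this is an identity of rational functions, so it holds for complex $i$.

Given $\zeta\in\C$, take $i=\zeta-j$ with $j$ large. Then $b_{n+1},\beta_n,\delta_n$ are finite and $b_{n+1}\ne0$, so
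\[
\operatorname{ord}_\zeta\gamma\ge\min_{l\ge1}\operatorname{ord}_{\zeta-l}\gamma.
\]
On each class modulo $\Z$, the order of $\gamma$ is $0$ far to the right and is a constant $-m$ far to the left. Hence it is at least $-m$ on the whole class, and $m\ge0$. Therefore $\gamma(n)=w^n\pi_0(n)\prod_{i=1}^\ell\Gamma(n+\lambda_i)$ with a polynomial $\pi_0$. We rescale to $w=1$. The cases $\ell=0$ and $\ell=1$ give the two stated forms.

If $\ell\ge2$, then $F$ diverges, so its minimal differential equation is irregular at $0$. That equation then has a formal solution $\tilde F$ with $\tilde F'/\tilde F\sim cz^{-1-a}$, where $c\ne0$ and $a>0$ \cite[Ch.~3]{vPS}. By minimality, $\tilde F$ also satisfies \eqref{odez}. Since $\dot\rho\ne0$, the order of $\theta^i\tilde F/\tilde F$ in $z$ is exactly $-i(1+a)$. The factor $v_r-d_r(\rho+z\kappa)$ has order at most $1$. So the term $i=r$ of $\mathcal P\tilde F$ has smaller order than all the others, which is impossible.
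\end{proof}

\begin{corollary}\label{closed}
In the case \eqref{sum}, after a translation and a rescaling, $y:=\kappa+\rho=t^{-1}+t$ and
\begin{equation}\label{G}
G=\sum_\mu a_\mu K^\mu(1-xt+t^2)^{-\mu},
\end{equation}
where $K^\mu$ is a polynomial whenever $a_\mu\ne0$. If the nonzero exponents are all positive integers and $\mu_0$ is the least one, then $\deg\kappa^{\mu_0}\le1$.
\end{corollary}

\begin{proof}
Since $F$ is singular at $1$, equation \eqref{odez} forces $C_r(t,1)=0$. Hence $v_r=d_ry$, so $y=t^{-1}+y_0+y_1t$.

Put $X=y-x$, so that $1-z=X/\kappa$, and expand $G$ in the functions $X^{-\mu}$ and $X^m\log X$. In the variables $(t,X)$, the operator $\mathcal P$ is $X\,d(t\partial_t)$ plus terms that do not raise the power of $X$ and whose coefficients are Laurent polynomials in $t$. Let $\mathcal E$ be the span of the functions $t^c(\log t)^i$. If $d(\theta)f\in\mathcal E$, then $f\in\mathcal E$. Descending induction on the power of $X$, first for the logarithmic terms and then for the others, shows that all coefficients of $G$ lie in $\mathcal E$. Thus $K^\mu$ is a polynomial if $a_\mu\ne0$ or $a'_{-\mu}\ne0$, and $K^{-m}\log K$ is a polynomial if $a'_m\neq0$.

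If a nonzero exponent occurs, then $\log K$ is not a rational function, so all $a'_m$ vanish. Otherwise we may take $F=\log(1-z)$. Then $G=\log(1-(x-y_0)t+y_1t^2)-\log K$, and $\log K$ is a polynomial. The first term generates a set with a three-term recursion, so Proposition \ref{tail} gives $K=1$, a contradiction. Hence there are no logarithms.

If $y_1=0$, then $G$ is a polynomial in $t$ at $x=y_0$, contrary to Proposition \ref{tail}. So we can arrange $y=t^{-1}+t$.

Under the last hypothesis, $\alpha_n$ is a polynomial in $n$ for all $n\ge1$. By \eqref{pn} and \eqref{ck}, the rational expressions for $b_{n+1},\beta_n,\delta_n$ are then regular and valid for all $n\ge2$. So we can choose $d$ with no integer root $\ge2$, and $\mathcal P(G-a_0)=0$. The coefficient of $X^{1-\mu_0}$ gives $d(\theta)\kappa^{\mu_0}=0$.
\end{proof}

The next result concerns the case $u_1\ne0$, which we rescale to $u_1=\rho_1=1$. Let $\nu$ be an indeterminate. For integers $m\le n$ put
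\[
\Lambda_{n,m}(Y)=[t^{n-m}]\big((U/t)(1-Y\rho)\big)^{\nu+m}.
\]
This polynomial has degree $n-m$ in $Y$, and
\begin{equation}\label{lim}
\nu^{m-n}\Lambda_{n,m}(Y)\longrightarrow\frac{(1-Y)^{n-m}}{(n-m)!}\qquad(\nu\to\infty).
\end{equation}
For a sequence $(\sa_m)_{m\le1}$ in a field $\mathbb K\supset\C(\nu)$, put
\[
\spp_n=\sum_{m\le n}\sa_mx^m\Lambda_{n,m}(1/x)\in\mathbb K((1/x)).
\]
We call $(\sa_m)$ a \emph{formal solution} if $x\spp_n,\spp_{n+1},\spp_n,\spp_{n-1}$ are linearly dependent over $\mathbb K$ for every $n\le0$. This condition is the vanishing of minors, so it survives reduction at a valuation.

Let $|\cdot|$ be a non-archimedean absolute value, extended to $\overline{\mathbb K}$ and trivial on $\C(\nu)$. Suppose that $|\sa_mZ^m|\le1$ for all $m$, and let $\bar\sa_m$ be the residue of $\sa_mZ^m$. If $|Z|=1$, we take $Z=1$. If $|Z|>1$, we replace $x$ by $Zx$. If $|Z|<1$, we replace $x$ by $Z^{1/2}x$ and multiply $\spp_n$ by $Z^{n/2}$. The reduction is
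\begin{equation}\label{red}
\bar\spp_n=\sum_{m\le n}\bar\sa_mx^m\bar\Lambda_{n,m}(1/x),
\end{equation}
where $\bar\Lambda$ is, respectively, $\Lambda$ itself, its constant term, or its term of highest degree.

\begin{proposition}\label{gap}
Let $(\sa_m)$ be a formal solution. Suppose that $|\sa_mZ^m|\le1$ for $m\le m_1$, with equality for $m=m_1$ and for infinitely many $m$. Then equality holds for $m=m_1-1$.
\end{proposition}

\begin{proof}
Shifting $\nu$, assume $m_1=1$. Suppose that $\bar\sa_0=0$, and let $-l$ be the largest negative index with $\bar\sa_{-l}\ne0$. In the relation for $n=0$, the series $\bar\spp_1$ has larger degree than the other three, so it does not occur. If $|Z|\ge1$, degrees give $\bar\spp_0=c\,\bar\spp_{-1}$. If $|Z|<1$, parity gives $x\bar\spp_0=c\,\bar\spp_{-1}$.

If $|Z|\ne1$, each power of $x$ in \eqref{red} involves a single $\bar\sa_m$. By \eqref{lim}, every $m<0$ with $\bar\sa_m\ne0$ then forces $c\in\C(\nu)$ and $c\sim\pm\nu/|m|$. This cannot hold for two values of $m$.

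Now let $Z=1$, so that $c\sim\nu/l$. The equation $\bar\spp_0=c\,\bar\spp_{-1}$ is a triangular system for $\hat a_m=\nu^{-m-l}\bar\sa_m/\bar\sa_{-l}$, $m<-l$. By \eqref{lim} its coefficients have limits as $\nu\to\infty$, and the diagonal ones tend to $(1-|m|/l)/|m|!\ne0$. So the $\hat a_m$ are rational functions of $\nu$ that are finite at infinity. Put
\[
\xi=x^{-1}-x^{-2},\qquad f(\xi)=\sum_{i\geq l}\hat a_{-i}(\infty)\,\xi^i/i!.
\]
After normalization, $\bar\spp_{-j}$ tends to $x^{-j}f^{(j)}(\xi)$, and the equation becomes $f'=lxf$. Since $d/d\xi=\frac{x^3}{2-x}\,d/dx$, the quotient $f^{(j)}/f$ is a rational function of $x$ with a pole of exact order $2j-3$ at $x=2$, for $j\ge2$. So the limits of $\bar\spp_{-2}$, $(x-2)\bar\spp_{-3}$, $\bar\spp_{-3}$, $\bar\spp_{-4}$, divided by $f$, have poles of orders $1,2,3,5$. They are linearly independent, contrary to the relation for $n=-3$.
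\end{proof}

Finally we recall the discrete form of Ostrowski's theorem; compare \cite[\S3.1]{HS}.

\begin{proposition}\label{ost}
Let the sequences $H_1,\dots,H_r$ have rational first differences. If no nontrivial $\C$-linear combination of them is rational, then their germs at infinity are algebraically independent over $\C(n)$.
\end{proposition}

\begin{proof}
Take a relation of least degree $e$ with the fewest monomials of degree $e$, one of them having coefficient $1$. Subtracting its shift gives a smaller relation, so the polynomial is invariant under the shift. Its top coefficients are therefore constant. A suitable partial derivative of order $e-1$ is an invariant expression $\sum C_iH_i+f(n)$ with constants $C_i$ not all zero. Then $\sum C_iH_i$ is rational, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\noindent\textbf{The proof of a)}

In (i) we have $G_t/U'+ctG=xG$, so $\beta_n=an$ and $\omega_n=n(c+b(n-1))$. In (ii), multiplication by $1-xt+t^2$ gives the recursion, with $\omega_1=1-b$ and $\omega_n=1$ for $n\ge2$.

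The functions (iii) generate the Jacobi polynomials on $[-2,2]$ with parameters $(\lambda-\frac12,\lambda-\frac12)$, $(\lambda-\frac12,\lambda-\frac32)$ and $(\lambda-\frac32,\lambda-\frac32)$; see \cite{Dem}. By analytic continuation in $\lambda$, they satisfy a three-term recursion for all $\lambda\notin\Z_{\le0}$.

In (iv) we have $1-az=(1-axt+a^2t^2)/(1-abt^2)$, and similarly for $1-bz$. Hence $G=\sum_{n\ge1}(a^n-b^n)T_n(x)t^n/n$, where the $T_n$ are the monic Chebyshev polynomials on $[-2,2]$.

In (v) we have $\dot U=U+bU^3$, $\dot R=U^2(a+bR)$ and $F''=(a-bz)F'$. These give $\theta G=xG_x-G_{xx}$, so $P_n$ satisfies Hermite's equation.

In (vi) put $y=t^{-1}+t$ and $\kappa=t^{-1}+kt$. From $2\dot\kappa+(h+1)\kappa+(h-1)\dot y=0$ we get
\[
(\theta+h+1)\big((y-x)G\big)+\dot yG=(h-1)(\theta+h+1)\kappa.
\]
Thus $(n+h+1)xp_n=(n+h)p_{n+1}+(n+h+2)p_{n-1}$ for $n\ge2$. Together with $\alpha_n=n+h$ and $\omega_1=(1-k)b_2$, this is the stated recursion.

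\medskip
\noindent\textbf{The proof of b)}

We classify the hypergeometric $F$ first. The other two cases either reduce to this one or lead to (iv) and (v).

\medskip
\noindent\textbf{\textit{Case 1:}} $F$ is hypergeometric.

\smallskip
\emph{The exponential form.} Let $F=H+F_1$, where $H=\pi(z)e^z$ and $\pi=z^L+\pi_1z^{L-1}+\cdots$. The operator $\mathcal P$ annihilates $H$ and $F_1$ separately. By Proposition \ref{tail}, $F_1(xU-R)$ is a polynomial in $t$.

On the space $e^{xU}\C((t))((1/x))$, the operator $\theta$ is invertible and raises the degree in $x$ by one. Applying $d(\theta)^{-1}$ to $\mathcal PH=0$ gives $xH=\sum_ij_i(t)\theta^iH$ with $j_i\in\V$, and degrees show that only $i\le1$ occurs. With $\varphi=\pi_1\kappa-L\rho$ we have
\[
\frac{\theta H}H=x\dot U-\dot R+L\frac{\dot U}U+\frac{\dot\varphi}x+O(x^{-2}),\qquad \frac{\theta^{-1}H}H=\frac1{x\dot U}+O(x^{-2}).
\]
Therefore
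\[
j_1=1/\dot U,\qquad j_0=\dot R/\dot U-L\kappa,\qquad j_{-1}=-\dot\varphi.
\]
If $L=0$, then $U$ and $R$ are as in (i), and $F_1$ is constant by Corollary \ref{poly}.

Suppose $L\ge1$. Then $\varphi\in\V$ and $LR=\pi_1-\varphi U$, so the formula for $j_0$ gives
\begin{equation}\label{alg}
\dot\varphi j_1U+L^2/U\in\V.
\end{equation}
Hence $U$ is algebraic. Since $1/U'=tj_1$ is a polynomial of degree at most $2$, this forces $U=t/(1-at)$, with $a\ne0$. Now \eqref{alg} says that $(1-at)\dot\varphi\in\V$, so $[t]\varphi=0$. But $[t]\varphi=-L\rho_1\ne0$, a contradiction.

\smallskip
\emph{The form \eqref{G}.} Write $K=\prod_i(1-t/t_i)^{m_i}$, a nonempty product with $m_i\ne0$. By Corollary~\ref{closed},
\begin{equation}\label{int}
\mu m_i\ \text{is a positive integer for every $i$ and every nonzero exponent $\mu$ in \eqref{G}.}
\end{equation}
With $\epsilon=1-z$, and up to a constant factor, we can write
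\[
F=\epsilon^{-\lambda}(1+f_1\epsilon+\dots+f_L\epsilon^L)+F_1,
\]
where $F_1$ is a polynomial, $\lambda-L\notin\Z_{\le0}$, and $f_L\ne0$ if $L\geq1$. If $\lambda=1$, then $L=0$, $F_1$ is constant by \eqref{int}, and $\deg\kappa\le1$. This is (ii). So let $\lambda\ne1$.

Fix a small $\tau\neq0$, and put $x=y(\tau)$ and $t=\tau e^{-v}$. Let $\chi=\dot y/\kappa$, $\eta=\dot\kappa/\kappa$ and $\sigma=y/\dot y$, all evaluated at $\tau$. Taylor's formula gives
\[
\epsilon=-\chi v\exp\Big(\big(\eta-\tfrac\sigma2\big)v+\big(\tfrac16-\tfrac{\sigma^2}8-\tfrac{\dot\eta}2\big)v^2+\cdots\Big).
\]
In the exponent, the coefficient of $v^j$ is a rational function of $\tau$. It is bounded at infinity and has poles of order at most $j$ at $\pm1$. So $G-F_1=(-\chi v)^{-\lambda}(1+g_1v+g_2v^2+\cdots)$, where
\begin{align*}
g_1&=-\lambda\big(\eta-\tfrac\sigma2\big)-f_1\chi,\\
g_*:=g_2-\tfrac12g_1^2&=\lambda\big(\tfrac{\dot\eta}2+\tfrac{\sigma^2}8-\tfrac16\big)-f_1\chi\big(\eta-\tfrac\sigma2\big)+\big(f_2-\tfrac12f_1^2\big)\chi^2.
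\end{align*}
By \eqref{G}, the point $t=\tau$ is the only singularity of $G$ in the unit disc. Darboux's method \cite[\S8.4]{Sze} gives the full asymptotic expansion
\[
p_n(x)\sim\frac{(-\chi)^{-\lambda}}{\Gamma(\lambda)}\,\tau^{-n}n^{\lambda-1}e(n),\qquad e(n)=\sum_{j\ge0}e_jn^{-j},\qquad e_j=(\lambda-1)\cdots(\lambda-j)\,g_j,
\]
with $e_0=1$. Inserting this in \eqref{prec} yields
\[
y\,e(n)=b'_n\tau^{-1}e(n+1)+\beta_ne(n)+\delta'_n\tau\,e(n-1),
\]
where $b'_n,\beta_n,\delta'_n$ are Laurent series in $1/n$ independent of $\tau$. The terms down to order $n^{-1}$ show that $b'_n-1$, $\beta_n$ and $\delta'_n-1$ are $O(n^{-2})$. The terms of order $n^{-j-1}$ then give $\dot ye_j\in\sum_{i<j}\V e_i$, with $\V$ taken in the variable $\tau$. Hence $e_j$ is rational, is bounded at infinity, and has poles of order at most $j$ at $\pm1$. For $j=1,2$ the relations are $\dot ye_1\in\V$ and $2\dot ye_2+ye_1-\dot ye_1^2\in\V$, that is,
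\begin{gather}
\dot yg_1\in\V,\label{W1}\\
2(\lambda-2)\dot yg_*+yg_1-\dot yg_1^2\in\V.\label{W2}
\end{gather}

Suppose that $t_i=1$, and that either $L=0$ or $m_i<2$. Let $u=\log\tau\to0$. Then $\sigma\sim1/u$, $\eta\sim m_i/u$ and $\dot y\sim2u$, and the terms containing $\chi$ contribute $o(1/u)$ to \eqref{W2}. So $u$ times the expression \eqref{W2} tends to $2\lambda m_i(1-\lambda m_i)$. The same argument applies at $-1$. Thus
\begin{equation}\label{end}
\lambda m_i=1\quad\text{if $t_i=\pm1$ and either $L=0$ or $m_i<2$.}
\end{equation}

If $L=0$, then \eqref{W1} shows that every $t_i$ is $\pm1$. By \eqref{end}, $K^\lambda$ is $1\pm t$ or $1-t^2$. Corollary \ref{poly} shows that $F_1$ is constant, and we obtain (iii).

Let $L\ge1$, and let $s\geq1$ be the least index with $f_s\ne0$. By \eqref{int}, the $m_i$ are rational and have the same sign. The function $e_s$ is a nonzero multiple of $\chi^s$ plus a rational function that is bounded at infinity and has poles of order at most $s$ at $\pm1$. So $\chi^s$ has these two properties as well. Since $\chi=(t^2-1)/K$, we get $\sum m_i\ge2$, and $m_i\le2$ if $t_i=\pm1$. In particular all $m_i$ and all nonzero exponents are positive, and $F_1$ is constant.

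No $t_i$ equals $\pm1$. Indeed, if $m_i<2$, then $0<(\lambda-s)m_i<\lambda m_i=1$, contrary to \eqref{int}. If $m_i=2$, then \eqref{G} is a polynomial in $t$ at $x=2t_i$, contrary to Proposition \ref{tail}.

By \eqref{W1}, the function $\lambda\eta+f_1\chi$ is regular at each $t_i$. Hence $f_1\ne0$, $m_i=1$, and
\begin{equation}\label{slope}
\dot\kappa/\dot y=-f_1/\lambda\quad\text{at each }t_i.
\end{equation}
So the exponents are integers, and Corollary \ref{closed} gives $\kappa=t^{-1}+k_0+kt$ with $k\ne0$. Also $k\ne1$, because $\rho=y-\kappa$ is not constant. Thus $\dot\kappa/\dot y=(1-kt^2)/(1-t^2)$ is a nonconstant M\"obius function of $t^2$. By \eqref{slope} the two zeros of $\kappa$ are opposite, so $k_0=0$.

Using $\dot\chi=\chi(\sigma-\eta)$, we find
\[
g_*=\tfrac12\theta(\lambda\eta+f_1\chi)+\lambda\big(\tfrac{\sigma^2}8-\tfrac16\big)+\chi^2\Big(f_2-\tfrac12f_1^2-\tfrac12f_1\frac{\dot\kappa}{\dot y}\Big).
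\]
The last bracket has a nonzero derivative at $t_i$, so $g_*$ has a pole there. Now \eqref{W2} forces $\lambda=2$, and hence $L=1$. Finally \eqref{slope} gives $f_1=-4k/(1+k)$. This is (vi), with $h=1+f_1$.

\medskip
\noindent\textbf{\textit{Case 2:}} $\{P_n\}$ is not symmetric.

\smallskip
We show that $b_n$ is rational, so that Case 1 applies. Rescale to $u_1=\rho_1=1$. For $n\ge n_0$, equation \eqref{ck} with $k=3$ takes the form
\begin{equation}\label{back}
b_{n-2}=\Psi(n,b_{n-1},b_n,b_{n+1}).
\end{equation}
Here $\Psi$ is a rational function whose denominator $b_nb_{n-1}[t^3](U/t)^{n-3}$ does not vanish on our sequence.

It suffices to find arbitrarily long and arbitrarily distant intervals on each of which $b_n$ agrees with a rational function of bounded degree. Such a function satisfies \eqref{back} identically once the interval is long enough. By descending induction it then agrees with $b_n$ down to $n_0$, so all these functions eventually coincide.

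Let $\mathcal X\subset\C^4$ be the Zariski closure of the points $M_n=(n,b_{n-1},b_n,b_{n+1})$, $n\ge n_0$. Take $n_0$ so large that increasing it does not change $\mathcal X$. By \eqref{back}, there is a rational map $T$, regular at every $M_n$, with $T(M_n)=M_{n-1}$. Its image is dense in $\mathcal X$, so it permutes the irreducible components.

Fix a component $\mathcal X_0$, and let $\mathbb K$ be its function field. The points $M_n$ lying on $\mathcal X_0$ are dense in it, and the first coordinate $\nu$ is not constant. By \eqref{back} there are $\sbb_j\in\mathbb K^*$ $(j\le1)$ with $\sbb_j(M_n)=b_{n+j}$ for all large $n$ with $M_n\in\mathcal X_0$. Put $\sa_0=1$ and $\sa_{j-1}=\sbb_j\sa_j$. By \eqref{pn} and density, the corresponding $\spp_n$ satisfy \eqref{prec}, so $(\sa_m)$ is a formal solution. Some power $T^N$ induces an embedding $S:\mathbb K\to\mathbb K$ with $S\nu=\nu-N$ and $S\sbb_j=\sbb_{j-N}$.

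\smallskip
\emph{Suppose that $\dim\mathcal X_0=1$.} Then $\mathbb K$ is finite over $\C(\nu)$, and $S$ is an automorphism. The finite branch points of $\nu$ form a finite set invariant under a translation, so there are none. Hence $\mathbb K=\C(\nu)$, and $\sbb_j=\phi_j(\nu+j)$ with rational functions $\phi_j=\phi_{j-N}$. We must show that all $\phi_j$ are equal.

Use the absolute value at $\nu=\infty$. Choose fractional powers $C$ and $Z$ of $\nu$ such that the periodic sequence $|C\nu^{-m}Z^m\sa_m|$ has maximum $1$. The residues of $C\nu^{-m}Z^m\sa_m$ have the form $\sum_\zeta C_\zeta\zeta^m$, summed over finitely many distinct $\zeta\in\C^*$. Rescale $x$ as in \eqref{red}. By \eqref{lim}, the normalized $\spp_n$ reduce to
\[
\sum_\zeta C_\zeta(\zeta x)^ne^{\xi/\zeta},
\]
where $\xi$ is $x^{-1}-x^{-2}$, $x^{-1}$ or $-x^{-2}$ according as $|Z|=1$, $|Z|>1$ or $|Z|<1$. These exponentials are linearly independent over $\C(x)$. So the linear dependence gives one nontrivial relation $\varepsilon x=b\zeta x+\beta+\delta/(\zeta x)$, valid for every $\zeta$ that occurs. Hence only one value $\zeta_0$ occurs, and all $\phi_j$ have the same leading term.

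Suppose that the $\phi_j$ are not all equal. Let $\sa'_m$ be the formal solution built from the ratios $\phi_{j+1}(\nu+j)$. Let $\nu^{-r}$ be the first order at which some $\phi_{j+1}/\phi_j$ differs from $1$. The product of these quotients over a period is $1$. Therefore
\[
\sa'_m/\sa_m=1+\nu^{-r}\sum_{\zeta^N=1}C'_\zeta\zeta^m+O(\nu^{-r-1}),
\]
with $C'_\zeta\ne0$ for some $\zeta\ne1$. The normalized series $\spp_n$ have unit leading coefficients. So the coefficients of the two recursions \eqref{prec} reduce to $(1/\zeta_0,0,0)$ and differ by $O(\nu^{-r})$. Subtract the two recursions, multiply by $\nu^r$ and reduce. This gives
\[
\sum_\zeta C'_\zeta(1-\zeta)\,x\,(\zeta_0\zeta x)^ne^{\xi/(\zeta_0\zeta)}\in\C(x)\,e^{\xi/\zeta_0},
\]
which is impossible.

\smallskip
\emph{Suppose that $\dim\mathcal X_0\ge2$.} Consider the prime divisors $v$ of a normal projective model of $\mathbb K$ over $\C(\nu)$. Let $\Sigma$ be the finite set of zeros and poles of $\sbb_1,\sbb_0,\sbb_{-1}$. Let $\mathbb K_0$ be the field of elements of $\mathbb K$ that are algebraic over $\C(\nu)$. Its nonzero elements are those with trivial divisor.

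In the recursion for $n=0$, the coefficient of $x^{m+1}$ expresses $\Lambda_{0,m}(0)\sa_m$ as a linear combination of the $\sa_{m'}$ with $m'>m$. Its coefficients are linear in $1,\sbb_1,\beta_0,\delta_0$ over $\C[\nu]$, and $\Lambda_{0,m}(0)\ne0$. Hence
\begin{equation}\label{grow}
v(\sa_m)\ge-C_v(1+|m|),\qquad\text{with }C_v=0\text{ for }v\notin\Sigma.
\end{equation}

Let $v\notin\Sigma$. Then infinitely many $\sa_m$ are units. Otherwise, let $m_2\leq-2$ be the least index of a unit. The reduction of $\sbb_1\spp_1$ would contain the power $x^{2m_2-1}$, while the other terms of the recursion would contain only higher powers. Proposition \ref{gap} with $Z=1$ now shows that all $\sa_m$ are units at $v$.

So the $\sbb_j$ generate a free abelian group of finite rank modulo $\mathbb K_0^*$, and $S$ acts on it. Let $v\in\Sigma$. By the Cayley--Hamilton theorem, $v(\sa_m)$ is an integer linear recurrence sequence as $m\to-\infty$. It is $O(|m|)$, by \eqref{grow} and because principal divisors have degree zero. By Kronecker's theorem its nonzero characteristic roots are roots of unity. So, for $m\ll0$, it is affine on each residue class modulo some integer.

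We can therefore choose $Z$ such that, for $m\ll0$, the sequence $|\sa_mZ^m|$ attains its maximum on a whole residue class. After normalizing this maximum to $1$, Proposition \ref{gap} shows that it is attained for all $m\ll0$. Thus $v(\sbb_j)$ is constant for $j\ll0$. As this holds for every $v\in\Sigma$, we get $\sbb_{j-1}/\sbb_j\in\mathbb K_0$ for $j\ll0$.

These $\sbb_j$ do not lie in $\mathbb K_0$, since otherwise a power of $S$ would embed $\mathbb K$ in $\mathbb K_0$. Take a zero $v$ of one of them, $Z=\sbb_{j_0}$, and reduce as in \eqref{red}. The top term of $\Lambda_{n,m}$ is $\binom{\nu+m}{n-m}(-Y)^{n-m}$, exactly as for $U=t$ and $R=t^2$. In that case $c_2(n)=-(n-1)b_n$ and $c_4(n)=\binom{n-2}2b_nb_{n-1}$, and \eqref{ck} with $k=4$ is the equation of \cite{Ans},
\[
\frac{n+1}{b_{n+1}}-\frac{2n}{b_n}+\frac{n-1}{b_{n-1}}=0.
\]
It holds with $n=\nu+j$ for the elements $\sbb_j/Z\in\mathbb K_0$. Being homogeneous, it holds for the $\sbb_j$ with $j\ll0$. Evaluating at the points $M_n\in\mathcal X_0$, we find arbitrarily long and distant intervals on which $n/b_n$ is affine. This completes Case 2.

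\medskip
\noindent\textbf{\textit{Case 3:}} $\{P_n\}$ is symmetric, $\omega_n$ is rational, and $F$ is not hypergeometric.

\smallskip
Since $G$ is invariant under $(x,t)\mapsto(-x,-t)$, the series $U$ and $\rho$ are odd. Put
\[
A_n=n\alpha_n,\qquad s_n=A_{n-1}/A_n,\qquad q_n=-c_2(n),\qquad Q_n=q_n/n.
\]
By assumption $s_n$ is not rational. From \eqref{pn},
\begin{equation}\label{ric}
Q_nA_n=\rho_1A_{n-1}-u_2A_{n-2}\qquad(n\ge2).
\end{equation}
Rescale to $\rho_1=1$ and $u_2\in\{0,1\}$. Then \eqref{pn} also gives
\begin{equation}\label{c4}
\frac{c_4(n)}nA_n=\frac{n-3}2A_{n-2}-\big(\rho_3+(n-3)u_2\big)A_{n-3}+\Big(u_4+\frac{n-5}2u_2^2\Big)A_{n-4}.
\end{equation}
By \eqref{ck}, the sequences $q_n$ and $\psi_n=c_4(n)-q_n^2/2$ have the rational differences $\omega_n$ and $-\omega_n(\omega_n+2\omega_{n-1})/2$. By Proposition \ref{ost}, they are elements of degree at most $1$ in a polynomial ring $\mathcal H$ over $\C(n)$. The shift preserves degrees in $\mathcal H$.

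If $u_2=0$, then $s_n=Q_n$, so $q$ has degree $1$. By \eqref{c4},
\[
c_4(n)=nQ_nQ_{n-1}\big(\tfrac{n-3}2-\rho_3Q_{n-2}+u_4Q_{n-2}Q_{n-3}\big).
\]
Then $\psi$ has degree at least $2$, a contradiction.

So $u_2=1$. Put $g=2(\rho_3-u_4)$. Reducing \eqref{c4} by means of \eqref{ric} gives
\begin{gather*}
c_4(n)=\frac{n-1+g}{2(n-1)}\,q_nq_{n-1}+\frac n2E_n(s_n-Q_n),\\
E_n=(n-1+g)Q_{n-1}-(n-5+2u_4)Q_{n-2}-(g+2).
\end{gather*}
Suppose that $E\ne0$ in $\mathcal H$. Then $W=Es$ lies in $\mathcal H$, and \eqref{ric} gives $Q_nE_nE_{n-1}=W_n(E_{n-1}-W_{n-1})$. If $\deg W>\deg E$, then $\deg q\ge2$, which is false. Otherwise $\deg q=0$, so $E$, $W$ and $s$ are rational, which is also false. Hence $E=0$.

Next, $q$ is rational. If it had degree $1$, then $\deg\psi\le1$ would give $g=0$, and the top part of $E$ would give $u_4=3/2$. Then $E=0$ would read $q_{n-1}-q_{n-2}=2$, a contradiction.

Now $E=0$ and \eqref{ck} with $k=4$ are identities of rational functions:
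\begin{gather}
(n+g)Q_n-(n-4+2u_4)Q_{n-1}=g+2,\label{A}\\
\frac{(n+1)(n+g)}{Q_{n-1}}-\frac{2(n^2-1)}{Q_n}+\frac{n(n-1-g)}{Q_{n+1}}=0.\label{B}
\end{gather}
Let $Q_n\sim Cn^e$ with $C\neq0$. Equation \eqref{B} gives $g=-(e+1)(e+2)/(2e+1)$.

Suppose that $g\ne-2$. Then $e\ne0,1$, and \eqref{A} excludes $e<0$. So $e\ge2$, and \eqref{A} gives
\[
Q_n=C(n+g+1)\cdots(n+g+e)-(g+2)/e.
\]
Since $4(e+1)(e+2)\equiv3\pmod{2e+1}$, the number $2eg$ is not an integer. The sum of the zeros of $Q$ is $-eg-e(e+1)/2$, so some zero is not an integer. Consider the zeros in its class modulo $\Z$. Comparing poles in \eqref{B} shows that the leftmost one is $2+g$ and the rightmost one is $-1-g$. Hence $2g\in\Z$, a contradiction.

So $g=-2$, and \eqref{B} says that $(n-1)/Q_n$ is affine in $n$. Substitution in \eqref{A} leaves only $Q_n=C$ and $Q_n=C(n-1)$.

In these two cases $q_n$ agrees, for $n\geq n_0$, with the value for a rescaled Chebyshev or Hermite set $\{P^0_n\}$, respectively. For $1\leq k\leq n/2$ the coefficients of that set are
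\[
c^0_{2k}(n)=\frac{(-C)^k}{k!}\,\frac{n\,(n-k-1)!}{(n-2k)!}\qquad\text{or}\qquad c^0_{2k}(n)=\frac{(-C)^k}{k!}\,\frac{n!}{(n-2k)!}.
\]
They are polynomials in $n$ that vanish at $0$ and satisfy \eqref{ck} identically.

We claim that $c_{2k}(n)=c_{2k}^0(n)$ for $n\ge n_0+k$. By induction on $k$ and \eqref{ck}, the difference is constant in this range. On the other hand, the term of \eqref{pn} containing $\alpha_m$, for $m<n$, has a coefficient that is a polynomial in $m$ vanishing at $m=0$. Reducing by $A_{m-2}=A_{m-1}-Q_mA_m$, we get $c_{2k}(n)=n(D(n)+D'(n)s_n)$ for large $n$, with polynomials $D$ and $D'$. As $s_n$ is not rational, $D'=0$. So $c_{2k}$ is a polynomial vanishing at $0$, and the constant is zero.

Thus $P_n=P_n^0$ for $n\ge2n_0$, and hence for all $n$ by Proposition \ref{tail}. Rescale $x$ so that $q_n=n$ or $q_n=n(n-1)/2$ for $n\geq2$, and use \eqref{ric} with $A_0=0$.

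In the Chebyshev case write $\rho_1=a+b$ and $u_2=ab$. Then $a\neq b$, because $F$ is not hypergeometric, and $A_n$ is proportional to $a^n-b^n$. In the Hermite case write $\rho_1=a/2$ and $u_2=b/2$. Then $F''=(a-bz)F'$. So $F$ and $\{P_n\}$ are those of (iv) or (v). They determine $G$, and therefore $z=F^{-1}(G)$. \hfill$\blacksquare$

\section{Concluding remarks}

Theorem \ref{thm} answers the question of \cite{Ans,MZ} completely for non-symmetric sets. It also answers it for all hypergeometric $F$ and for all sets with rational recursion coefficients.

One case is left open: a symmetric orthogonal set of the form \eqref{gf} whose $\omega_n$ is not rational. We know of no example, but we have not proved that there is none. The method of Case 2 does not carry over, because the analogue of Proposition \ref{gap} is false when $u_1=0$. The families (iv) and (v) show this: a coefficient $\alpha_n$ of arbitrarily large index vanishes for suitable parameters, while its neighbours do not.

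It would also be natural to allow a prefactor, as in $A(t)F(xU(t)-R(t))$, or to allow the longer recursions considered in \cite{MZ2}.

\end{document}
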